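# Descent beyond stable domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Vicaría proved that an $A$-invariant type which is stably dominated over some larger set is stably dominated over $A$. We remove stability of the dominating sets from this theorem. In any theory, domination of a generically stable type by a stably embedded family descends, provided the family satisfies a chain condition. The condition holds for simple and rosy families, and for the family of all stable types. It cannot be omitted, even in NIP theories. In NTP$_2$ theories we prove a base change theorem that assumes neither domination nor stable embeddedness.

## 1. Introduction

Let $T=T^{\mathrm{eq}}$ be a complete theory with monster model $U$. Let $p(x)$ be a global $A$-invariant type, and let $a$ realize $p$ in a larger monster model $V$. For small $B\supseteq A$, a possibly infinite tuple $f$ of $B$-definable functions *dominates $p$ over $B$* if, for all $a'\models p|B$ and all $d$,
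$$f(a')\models f_*p|Bd\ \Longrightarrow\ a'\models p|Bd .$$
Stable domination is the case where the coordinates of $f$ take values in stable, stably embedded $B$-definable sets. The descent problem is to witness such a domination over $A$.

### Previous results

* Haskell, Hrushovski and Macpherson [HHM, Theorem 4.9] proved descent of stable domination when $\operatorname{tp}(B/A)$ has a global $A$-invariant extension.
* Simon and Vicaría [SV, Theorem 4.1] removed that hypothesis, answering [HR, Question 1.3(1)].
* They also proved descent for a generically stable type dominated by a stably embedded set that is *already defined over $A$* [SV, Theorem 4.3]. Their side condition on the Morley powers of $p$ is now automatic, by Conant, Gannon and Hanson [CGH].
* Adler, Casanovas and Pillay [ACP, Corollary 2.5] proved that if $p|B$ is itself a stable type, then so is $p|A$.

Domination by unstable sorts arises in henselian fields [EHS, MW], and domination by stable types is studied in [OU]. I know of no earlier general descent theorem in which the dominating sets may be both unstable and dependent on $B$.

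### New results

We identify finite tuples with elements. A *family over $B$* is a $B$-invariant, definably closed set $\mathcal S\supseteq B$. We also write $\mathcal S$ for the set of elements of $V$ realizing the same types over $B$. For $C\supseteq B$ put $\mathcal S(C)=\mathcal S\cap\operatorname{dcl}(C)$.

* $\mathcal S$ is *ind-definable* if it is a union of $B$-definable sets.
* $\mathcal S$ is *stably embedded* if $\operatorname{tp}(s/\mathcal S(C))\vdash\operatorname{tp}(s/C)$ for all $s\in\mathcal S$ and $C\supseteq B$. Equivalently, $\operatorname{tp}(C/\mathcal S(C))\vdash\operatorname{tp}(C/\mathcal S)$ for all such $C$. For ind-definable $\mathcal S$ this is the usual notion: $\mathcal S$ contains the codes of its definable subsets.
* $\mathcal S$ has *bounded chains* if, for some small cardinal $\kappa$, there are no $B\subseteq C\subseteq\mathcal S$, $s\in\mathcal S$ and $(e_i)_{i<\kappa}$ with $e_i\in\operatorname{dcl}(Cs)\setminus\operatorname{acl}(Ce_{<i})$ for all $i$.
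* $\mathcal S$ *dominates* $p$ if some $f$ with $f(a)\subseteq\mathcal S$ dominates $p$ over $B$.

The chain condition is a variant of the algebraic stabilizing property of [SV, §3]. It holds for every ind-definable stably embedded family whose induced structure is rosy, and so in particular when that structure is simple. Indeed, $s$ thorn-forks with $e_i$ over $Ce_{<i}$ for every $i$, which local character forbids for large $\kappa$.

**Theorem A.** *Let $T$ be arbitrary and let $p$ be generically stable over $A$. Suppose $p$ is dominated by a stably embedded family $\mathcal S$ over $B\supseteq A$ with bounded chains. Then $p$ is dominated over $A$ by a tuple $(h_i)$ of $A$-definable functions such that, for each $i$,*
$$h_i(a)\in\operatorname{dcl}(U\cup\sigma_1\mathcal S\cup\dots\cup\sigma_n\mathcal S)\quad\text{for some }\sigma_1,\dots,\sigma_n\in\operatorname{Aut}(U/A).$$
*If $\mathcal S$ is ind-definable, each $h_i(a)$ lies in an $A$-definable set internal to a finite union of $A$-conjugates of $\mathcal S$.*

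A partial type $\Sigma(x)$ is *stable* (respectively *simple*) if no formula $\varphi(x,y)$ has the order property (respectively the tree property) with $x$ ranging over $\Sigma$. A stable type need not concentrate on a stable definable set. A family is *simple* if the types of its elements over its base are simple. For an ind-definable stably embedded family, this says that the induced structure is simple.

**Corollary B.** *Let $T$ be arbitrary, $p$ a global $A$-invariant type, and $B\supseteq A$.*

1. *(Simon–Vicaría.) If $p$ is stably dominated over $B$, then it is stably dominated over $A$.*
2. *If $p$ is dominated over $B$ by some $f$ with $f_*p|B$ a stable type, then $p$ is dominated over $A$ by some $h$ with $h_*p|A$ a stable type.*
3. *If $p$ is generically stable and dominated by a simple, stably embedded, ind-definable family over $B$, then it is dominated by such a family over $A$.*

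Under NTP$_2$, the whole simple part of $p$ descends up to algebraic closure.

**Theorem C.** *Let $T$ be NTP$_2$, let $p$ be generically stable over $A$, and let $B\supseteq A$. Let $f$ be a $B$-definable function such that $f(a)$ lies in a simple (respectively stable) $B$-definable set. Then there is an $A$-definable function $h$ such that $h(a)$ lies in a simple (respectively stable) $A$-definable set and $f(a)\in\operatorname{acl}(B\,h(a))$.*

*In particular, domination of $p$ by simple definable sets descends to $A$, whether or not they are stably embedded.*

Section 7 shows that in Theorem A the chain condition cannot be dropped, generic stability cannot be weakened to definability, and several conjugates may be needed. I do not settle whether Corollary B(3) holds without generic stability.

The proof does not use the earlier descent theorems. Its main step is a Galois descent statement, Proposition 3.2: a definable quotient of $p$ that is $A$-invariant up to interalgebraicity comes from an $A$-definable function. The idea of factoring one dominating function through a conjugate, along an indiscernible sequence, comes from [HHM] and [SV].

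## 2. Amalgamation of invariant partial types

As usual, $U$ and $V$ are saturated and large enough that all cardinals constructed below are small. Tuples, including $x$, may be infinite. Definable functions are made total by means of a default value.

A global partial type $\pi$ is consistent and closed under consequence. We identify a consistent set of formulas with the partial type it generates. Thus $c\models\pi|C$ if and only if $\operatorname{tp}(c/C)\cup\pi$ is consistent.

A *Morley sequence* of $\pi$ over $A$ is a sequence with $c_i\models\pi|Ac_{<i}$. An $A$-invariant $\pi$ is *generically stable over $A$* if each formula of $\pi$ fails on only finitely many terms of each Morley sequence over $A$. It suffices to check sequences of length $\omega$. This is the definition in [KRS] without the requirement of ind-definability. For complete types it is the usual notion, and it implies definability over $A$ [ACP, §1].

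**Lemma 2.1.**

(a) *Partial types over $A$ are generically stable over $A$. So is any consistent union of partial types, in subtuples of a fixed tuple of variables, that are generically stable over $A$.*

(b) *If $\pi$ is $A$-invariant and $B\supseteq A$, then $\pi$ is generically stable over $A$ if and only if it is generically stable over $B$.*

*Proof.* (a) The first claim is trivial. A Morley sequence of the union projects to a Morley sequence of each member, and each formula of the union follows from finitely many formulas of the members.

(b) A Morley sequence over $B$ is one over $A$. Conversely, every Morley sequence $(c_i)_{i<\omega}$ over $A$ is $A$-conjugate to one over $B$. Indeed, given $c'_{<n}\equiv_Ac_{<n}$, the copy of $\operatorname{tp}(c_n/Ac_{<n})$ over $Ac'_{<n}$ is consistent with $\pi$. So it has a realization $c'_n\models\pi|Bc'_{<n}$. Now use invariance of $\pi$. ∎

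The next proof adapts that of [KRS, Lemma 1.8].

**Lemma 2.2.** *Let $\lambda(x)$ be an $A$-invariant partial type. Let $\pi_l(x)$, $l\in L$, be generically stable over $A$, with $\lambda\vdash\pi_l|A$ for all $l$. Then $\lambda\cup\bigcup_l\pi_l$ is consistent.*

*Proof.* By induction and compactness it suffices to treat a single $\pi$. We construct increasing complete types $r_n(x_0,\dots,x_{n-1})$ over $A$, each the type of a Morley sequence of $\pi$ over $A$, such that $r_n\cup\bigcup_{i<n}\lambda(x_i)$ is consistent.

Suppose $r_n$ is given. There are boundedly many complete types over $A$ in $x_0,\dots,x_n$. So there is a small $C\supseteq A$ such that any of them consistent with $\bigcup_{i\le n}(\lambda|C)(x_i)$ is consistent with $\bigcup_{i\le n}\lambda(x_i)$. Every $A$-conjugate of $C$ has the same property.

Take $c\models\lambda|C$. Since $c\models\pi|A$, there is a Morley sequence $(c_j)$ of $\pi$ over $A$, of length $(|T|+|A|+|x|)^+$, consisting of realizations of $\operatorname{tp}(c/A)$. Choose $C_j$ with $c_jC_j\equiv_AcC$. Choose $\bar d\models r_n$ all of whose terms realize $\lambda|\bigcup_jC_j$.

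By generic stability some $c_j$ realizes $\pi|A\bar d$. Then $\bar dc_j$ is a Morley sequence whose terms all realize $\lambda|C_j$. Put $r_{n+1}=\operatorname{tp}(\bar dc_j/A)$.

If $\varphi\in\pi$ and $\neg\varphi\in\lambda$, compactness now gives an infinite Morley sequence on which $\varphi$ always fails. This is impossible. ∎

**Corollary 2.3.** *Let $p$ be a complete type, generically stable over $A$.*

(a) *Any small tuple of realizations of $p|A$ is $A$-conjugate in $V$ to a tuple of realizations of $p$.*

(b) *If $\varphi\in p$, then finitely many $A$-conjugates of $\varphi$ cover an $A$-definable set belonging to $p$.*

*Proof.* For (a), apply Lemma 2.2 to the type of the tuple over $A$ and the types $p(x_l)$. For (b), the set $p|A\cup\{\neg\sigma\varphi:\sigma\in\operatorname{Aut}(U/A)\}$ is invariant and inconsistent with $p$. By Lemma 2.2 it is inconsistent, and compactness applies. ∎

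Part (a) also follows from [ACP, Proposition 2.4] and [CGH].

The next lemma replaces the total Morley sequences of [SV, §2], which follow [Ha]. Call an equivalence relation *open over $A$* if it is a union of $A$-definable sets.

**Lemma 2.4.** *For every small tuple $b$ there is an $A$-indiscernible sequence $(b_i)_{i<\omega}$ in $\operatorname{tp}(b/A)$ with the following property. If $E$ is an equivalence relation, open over $A$, and*
$$(b_0,\dots,b_{n-1})\ E\ (b_n,\dots,b_{2n-1}),$$
*then only finitely many $E$-classes meet $\operatorname{tp}(b_0\dots b_{n-1}/A)$.*

*Proof.* For a complete type $r(y_\beta:\beta<\alpha)$ over $A$, let $\lambda_r$ consist of $r$ and all conditions $\neg E(y_F,t)$ where:

* $F\subseteq\alpha$ is finite and nonempty;
* $E$ is open over $A$ and has infinitely many classes on the restriction of $r$ to $y_F$;
* each of the $|F|$ entries of $t$ is a tuple from $U$ or a variable $y_\gamma$ with $\max F<\gamma<\alpha$.

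We build increasing types $r_\alpha(y_\beta:\beta<\alpha)$, with each $y_\beta$ realizing $\operatorname{tp}(b/A)$, such that $\lambda_{r_\alpha}$ is consistent. At limits take unions.

Given $r_\alpha$, realize $\lambda_{r_\alpha}$ by $\bar c$ in $V$ and put $r_{\alpha+1}=\operatorname{tp}(\bar cb/A)$. Since $b$ lies in $U$, the tuple $\bar cb$ satisfies $r_{\alpha+1}$ and all the conditions with $\alpha\notin F$. These therefore form an $A$-invariant partial type.

For each pair $(E,F)$ as above with $\alpha\in F$, the set
$$r_{\alpha+1}\cup\{\neg E(y_F,t):t\text{ from }U\}$$
is consistent, because $E$ has infinitely many classes. It is generically stable over $A$, as in [KRS, Lemma 1.10]: the $F$-parts of a Morley sequence are pairwise inequivalent, so at most one is equivalent to a given $t$. By Lemma 2.2, $\lambda_{r_{\alpha+1}}$ is consistent.

Realize $r_\alpha$ for a large $\alpha$. By the Erdős–Rado theorem, there is an $A$-indiscernible sequence each of whose finite subsequences has the type over $A$ of a finite subsequence of this realization. It has the required property. ∎

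## 3. Descent of functions

In Sections 3 and 4, $p$ is generically stable over $A$. Put
$$G=\operatorname{Aut}(U/A),\qquad\Omega=\operatorname{dcl}(Ua),\qquad\operatorname{cl}(Z)=\Omega\cap\operatorname{acl}(UZ).$$
Each $\sigma\in G$ extends uniquely to an elementary permutation of $\Omega$ fixing $a$. So $G$ acts on $\Omega$, compatibly with $\operatorname{cl}$. We make two observations.

**(D)** *A tuple $f$ of $C$-definable functions dominates $p$ over $C\supseteq A$ if and only if $\operatorname{tp}(a/Cf(a))\vdash p$.*

Indeed, $a'\equiv_{Cf(a)}a$ means that $a'\models p|C$ and $f(a')=f(a)$. If $d$ is in $U$ and $f(a')\models f_*p|Cd$, we can move $a'$ over $Cd$ so that $f(a')=f(a)$.

**(O)** *For $A$-definable functions $g,g'$ and $k<\omega$, the set of $(u,v)$ in $U$ such that $g(u,a)$ has at most $k$ conjugates over $Ug'(v,a)$ is a union of $A$-definable sets.*

It is the union, over all formulas $\psi$, of the sets defined by
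$$\exists w\,(d_px)\,\big[\psi(g(u,x),g'(v,x),w)\wedge\exists^{\le k}z\,\psi(z,g'(v,x),w)\big].$$

**Lemma 3.1.** *Suppose $f$ dominates $p$ over some $C\supseteq A$. If $h$ is a tuple of $A$-definable functions with $f(a)\subseteq\operatorname{cl}(h(a))$, then $h$ dominates $p$ over $A$.*

*Proof.* Algebraic types are isolated, so we can enlarge $C$ until
$$\operatorname{tp}(f(a)/Ch(a))\vdash\operatorname{tp}(f(a)/Uh(a)).$$
If $a'\equiv_{Ch(a)}a$, then $f(a')\models f_*p$, and so $a'\models p$. By (D), $h$ dominates $p$ over $C$.

Now take $a',d$ in $U$ with $a'\models p|A$ and $h(a')\models h_*p|Ad$. Let $\lambda(x,z)$ consist of $\operatorname{tp}(a'd/A)$ and the formulas saying, by means of the defining scheme of $p$, that $h(x)\models h_*p|Uz$. This set is $A$-invariant. It is consistent, since we can move $a'$ over $Ad$ so that $h(a')=h(a)$.

By Lemma 2.2, $\lambda\cup p(x)$ is consistent. Let $(a_1,d_1)$ in $U$ realize its restriction to $C$. Domination over $C$ gives $a_1\models p|Cd_1$. As $a_1d_1\equiv_Aa'd$, we get $a'\models p|Ad$. ∎

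**Proposition 3.2.** *Let $e\in\Omega$ and suppose $\operatorname{cl}(e)$ is $G$-invariant. Then there is an $A$-definable function $h$ with $\operatorname{cl}(h(a))=\operatorname{cl}(e)$ and $h(a)\in\operatorname{dcl}(U\cup Ge)$.*

*Proof.* **Step 1.** We find $e^*\in\operatorname{dcl}(U\cup Ge)$ such that $\operatorname{cl}(e^*)=\operatorname{cl}(e)$ and $\operatorname{dcl}(Ue^*)$ is $G$-invariant. The argument is that of Schlichting's theorem, as in [BL, W].

Any two elements of the orbit $Ge$ are interalgebraic over $U$. By (O) and compactness, the multiplicities are bounded by some $k$. For $e'\in Ge$ and a nonempty finite tuple $t$ from $Ge$, let $O(e'/t)$ be the set of conjugates of $e'$ over $Ut$. Put
$$m(t)=\max_{e'\in Ge}|O(e'/t)|,\qquad m=\min_t m(t).$$
Call $t$ *good* if $m(t)=m$. For good $t$, let $F(t)$ be the definable closure of $U$ and the codes of those $O(e'/t)$ that have exactly $m$ elements. Then $F(t)\subseteq\operatorname{dcl}(Ut)$.

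If $t'$ extends a good $t$, then $t'$ is good, and $|O(e'/t')|=m$ forces $O(e'/t')=O(e'/t)$. Hence $F(t')\subseteq F(t)$.

Fix a good $t$. For $t'\supseteq t$, the index of $\operatorname{Aut}(V/Ut)$ in $\operatorname{Aut}(V/F(t'))$ is the number of conjugates of $t$ over $F(t')$. This is at most $mk^{|t|}$, since some $e'\in Ge$ has at most $m$ conjugates over $F(t')$. Choose $t'$ maximizing the index, and put $F=F(t')$.

Then $F(t'')=F$ for every $t''\supseteq t'$. So $F$ is contained in $F(t_1)$ for every good $t_1$. As $G$ permutes the sets $F(t_1)$, the least one, $F$, is $G$-invariant.

Let $e^*\in F$ code the finite set of conjugates of $t$ over $F$. An automorphism fixing $Ue^*$ agrees on $Ut$ with an automorphism fixing $F$, so it fixes $F$. Thus $F=\operatorname{dcl}(Ue^*)$. Also $e^*\in\operatorname{dcl}(Ut)$ and $t\in\operatorname{acl}(e^*)$, as required.

**Step 2.** Write $e^*=f(a)$ with $f$ definable over $U$. If $e^*\in U$, take $h$ constant. Otherwise both of the following are consistent:
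$$\pi^+=p(x)\cup p(x')\cup\{f(x)=f(x')\},\qquad\pi^-=p(x)\cup p(x')\cup\{f(x)\ne f(x')\}.$$
For $\sigma\in G$, the elements $\sigma e^*$ and $e^*$ are interdefinable over $U$. So $\sigma f$ and $f$ have the same fibres on the realizations of $p$. Hence $\pi^+$ and $\pi^-$ are $A$-invariant. By Lemma 2.1 they are generically stable over $A$ together with the parameters of $f$, and therefore over $A$.

No complete type $r$ over $A$ is consistent with both, since Lemma 2.2 would then make $(r\cup\pi^-)\cup\pi^+$ consistent. So some formula $\varepsilon(x,x')$ over $A$ satisfies $\varepsilon\in\pi^+$ and $\neg\varepsilon\in\pi^-$. On realizations of $p$, it defines the equivalence relation $f(x)=f(x')$.

By Corollary 2.3(a), applied to triples, $\varepsilon$ is an equivalence relation on the realizations of $p|A$. By compactness it is one on an $A$-definable set in $p$. Let $h$ be the quotient map. Then $h(a)$ and $f(a)$ have the same stabilizer in $\operatorname{Aut}(V/U)$, so they are interdefinable over $U$. ∎

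## 4. Proof of Theorem A

Let $\mathcal S$ be as in the theorem, and put $D=\operatorname{dcl}(U\cup\mathcal S(Ua))\subseteq\Omega$. Stable embeddedness immediately gives, for $C\supseteq B$, $s\in\mathcal S$ and any tuple $s'$ from $\mathcal S$,
$$s\in\operatorname{dcl}(Cs')\ \Longrightarrow\ s\in\operatorname{dcl}(\mathcal S(C)s').\tag{1}$$

**Lemma 4.1.** *There is a small $C\supseteq B$ with $D=\operatorname{dcl}(U\cup\mathcal S(Ca))$.*

*Proof.* Let $C$ consist of $B$ and a Morley sequence $(a_j)$ of $p$ over $B$, in $U$, of length $(|T|+|B|+|x|)^+$. Let $s=g(u,a)\in\mathcal S$, with $u\in U$ and $g$ definable over $\emptyset$.

There is an infinite set $J$ of indices with $a_j\models p|Bu$. For $j\in J$, the element $s_j=g(u,a_j)$ lies in $\mathcal S\cap U$. If $u'\equiv_{Cs_J}u$, then $g(u',a_j)=g(u,a_j)$ for all $j\in J$. By generic stability, $p\vdash g(u',x)=g(u,x)$. So the $p$-germ $\gamma$ of $g(u,\cdot)$ lies in $\operatorname{dcl}(Cs_J)$.

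Germs on generically stable types are strong, that is, $g(u,a)\in\operatorname{dcl}(A\gamma a)$ [ACP, Theorem 2.2]. Hence $s\in\operatorname{dcl}(Cas_J)$. By (1), $s\in\operatorname{dcl}(\mathcal S(Ca)s_J)$. ∎

**Lemma 4.2.** *There is a small cardinal $\mu$ such that no sequence $(e_i)_{i<\mu}$ in $D$ satisfies $e_i\notin\operatorname{cl}(e_{<i})$ for all $i$.*

*Proof.* Take $C$ from Lemma 4.1, $\kappa$ from the chain condition, and a regular $\mu>\kappa+|\mathcal S(Ca)|$. Given such a sequence, pass to a subsequence of length $\mu$ lying in $\operatorname{dcl}(Us)$ for a single $s\in\mathcal S(Ca)$.

Since $\operatorname{tp}(s/\mathcal S(Ue_i))\vdash\operatorname{tp}(s/Ue_i)$, any automorphism fixing $U\cup\mathcal S(Ue_i)$ fixes $e_i$. So $e_i$ is interdefinable over $U$ with some $t_i\in\mathcal S$. Then $t_i\notin\operatorname{acl}(Ut_{<i})$, while $t_i\in\operatorname{dcl}(\mathcal S(U)s)$ by (1). After shrinking $\mathcal S(U)$ to a small set, this contradicts the chain condition. ∎

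**Lemma 4.3.** *Suppose $p$ is also dominated by a stably embedded family $\mathcal S'$ over $B'\supseteq A$. Put $c=\mathcal S(Ba)$ and $c'=\mathcal S'(BB'c)$. Then $\operatorname{tp}(a/BB'c')\vdash p$.*

*Proof.* Write $c=f(a)$ with $f$ a tuple of $B$-definable functions, and let $a_1\equiv_{BB'c'}a$. By stable embeddedness of $\mathcal S'$, the tuples $f(a_1)$ and $c$ have the same type over $BB'\cup\mathcal S'$. So there is $a_2$ with
$$a_2f(a_1)\equiv_{BB'\mathcal S'(B'a)}ac .$$
Since $\mathcal S'$ dominates $p$, (D) gives $a_2\models p$. Therefore $f(a_1)=f(a_2)$ realizes $f_*p$. Since $f$ dominates $p$ over $B$, we get $a_1\models p$. ∎

*Proof of Theorem A.* Let $b$ enumerate $B$, and take $(b_i)$ in $U$ from Lemma 2.4. We extend it, when needed, to an indiscernible sequence indexed by a larger linear order. Let $\mathcal S_i$ and $D_i$ be the conjugates of $\mathcal S$ and $D$ corresponding to $b_i$. By invariance, every $\mathcal S_i$ dominates $p$.

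Apply Lemma 4.3 to $\mathcal S_0$ and $\mathcal S_1$. It shows that $p$ is dominated over $b_0b_1$ by a tuple of functions $g(b_0,b_1,\cdot)$, where each $g$ is $\emptyset$-definable and $g(b_0,b_1,a)\in D_0\cap D_1$. Fix one such $g$. For $i<j$ put
$$e_{ij}=g(b_i,b_j,a)\in D_i\cap D_j .$$
Every increasing map between finite sets of indices is induced by an element of $G$. So it preserves all $\operatorname{cl}$-relations among the $e_{ij}$.

Fix $i$, and let $j$ run through an increasing or a decreasing $\mu$-sequence of indices above $i$. By Lemma 4.2 for $D_i$, some $e_{ij}$ lies in the closure of finitely many earlier terms. The same holds with $j$ fixed and $i$ varying below $j$. Consequently there is $m\ge1$ such that, whenever $i<j$ and $|F|=m$:

* **(R)** $e_{ij}\in\operatorname{cl}(e_{ij'}:j'\in F)$ if $i<F<j$ or $j<F$;
* **(C)** $e_{ij}\in\operatorname{cl}(e_{i'j}:i'\in F)$ if $F<i$ or $i<F<j$.

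Split $\{0,\dots,4m-1\}$ into blocks $F_0<F_1<F_2<F_3$ of size $m$. Let $e$ list the $e_{ij}$ with $i<j$ in $F_0\cup F_1$, and let $e'$ list those with $i<j$ in $F_2\cup F_3$.

Applying (C) with $F_0$ and then (R) with $F_1$ gives $e'\in\operatorname{cl}(e)$. Applying (R) with $F_3$ and then (C) with $F_2$ gives $e\in\operatorname{cl}(e')$. Thus $\operatorname{cl}(e)=\operatorname{cl}(e')$.

Write $e=\hat g(b_0\dots b_{2m-1},a)$, so that $e'=\hat g(b_{2m}\dots b_{4m-1},a)$. By (O), the equivalence relation
$$u\,E\,v\iff\operatorname{cl}(\hat g(u,a))=\operatorname{cl}(\hat g(v,a))$$
is open over $A$. By the choice of $(b_i)$, the $G$-orbit of $\operatorname{cl}(e)$ is therefore finite.

So some finite tuple of conjugates of $e$, including $e$, has $G$-invariant closure. Proposition 3.2 gives an $A$-definable function $h_g$ with
$$e_{01}\in\operatorname{cl}(h_g(a)),\qquad h_g(a)\in\operatorname{dcl}(U\cup Ge_{01}).$$
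As $e_{01}\in D_0$, the element $h_g(a)$ is definable over $U$ and finitely many conjugates of $\mathcal S$. By Lemma 3.1, the tuple $(h_g)_g$ dominates $p$ over $A$.

Finally, let $\mathcal S$ be ind-definable. Then $h_g(a)$ lies in a $U$-definable set $Z$ that is a definable image of a finite product of definable subsets of conjugates of $\mathcal S$. By Corollary 2.3(b), there is an $A$-definable $X\in p$ such that $h_g(X)$ is covered by finitely many $A$-conjugates of $Z$. The set $h_g(X)$ is as required. ∎

## 5. Proof of Corollary B

We use these standard facts about stable types [ACP, §1]. They are closed under concatenation and definable images. A stable type over an algebraically closed set has a unique global nonforking extension, and this extension is generically stable. In particular, its canonical base lies in the definable closure of a Morley sequence.

In parts 1 and 2, the type $p$ is automatically generically stable. Indeed, $f_*p$ is generically stable over $B$, and $f$ maps Morley sequences to Morley sequences. By domination, each formula of $p$ follows from $p|B$ and a formula $\psi(f(x))$ with $\psi\in f_*p$. So $p$ is generically stable over $B$, and hence over $A$ by Lemma 2.1(b).

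### Part 1

We first check that our definition agrees with stable domination as defined in [HHM, SV]. Let $f$ take values in the stable part $\mathrm{St}_C$, where $C\supseteq A$, and let $a'\models p|C$. The type $f_*p|C$ is stationary. So $f(a')$ is independent from $\mathrm{St}_C\cap\operatorname{dcl}(Cd)$ over $C$ exactly when $f(a')\models f_*p|Cd$.

In that case some realization of $\operatorname{tp}(a'/Cf(a'))$ realizes $p|Cd$. All of them do exactly when $\operatorname{tp}(d/Cf(a'))\vdash\operatorname{tp}(d/Ca')$. Thus the two definitions agree.

Now apply Theorem A to $\mathrm{St}_B$. A set internal to finitely many stable, stably embedded sets is stable and stably embedded. ∎

### Part 2

Let $\mathcal S$ be the family of all elements whose type over $B$ is stable.

*It is stably embedded.* Let $s,s'\in\mathcal S$ have the same type over $\mathcal S(C)$. Let $q,q'$ be the global nonforking extensions of their types over $\operatorname{acl}(C)$. The canonical bases of $q$ and $q'$ lie in $\mathcal S\cap\operatorname{acl}(C)$. The finite $C$-orbit of any element of $\mathcal S\cap\operatorname{acl}(C)$ is coded in $\mathcal S(C)$.

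So $q$ and $q'$ are both nonforking extensions of $\operatorname{tp}(s/\mathcal S(C))$, and $q'=\tau q$ for some $\tau$ fixing $\mathcal S(C)$. The coding of orbits gives $\tau(\operatorname{Cb}(q))\equiv_C\operatorname{Cb}(q)$. Thus $q$ and $q'$ are conjugate over $C$, and $s\equiv_Cs'$.

*It has bounded chains.* Let $\kappa=|T|^+$ and $e_i\in\operatorname{dcl}(Cs)$ for $i<\kappa$. The global nonforking extension of $\operatorname{tp}(s/\operatorname{acl}(Ce_{<\kappa}))$ is definable over $\operatorname{acl}(Ce_{<i})$ for some $i$. It contains a formula $g(x)=e_i$ with $g$ definable over $C$. Hence $e_i\in\operatorname{acl}(Ce_{<i})$.

Theorem A now gives $h$ dominating $p$ over $A$, with $h_*p|C$ stable for some small $C\supseteq A$. As $h_*p$ is $A$-invariant, $h_*p|A$ is stable by [ACP, Corollary 2.5]. ∎

### Part 3

A partial type is simple if and only if dividing has local character for its realizations [HKP], [Ch, §6]. This has two consequences.

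(i) A partial type is simple if all its completions over some small set are simple.

(ii) If $\operatorname{tp}(c/C)$ and $\operatorname{tp}(d/Cc)$ are simple, then so is $\operatorname{tp}(cd/C)$. This uses base monotonicity and left transitivity of nondividing.

Given a collection of $C$-definable sets, form its *hull over $C$* by closing off $\omega$ times under definable closure over $C$ and under codes of definable subsets. The hull is an ind-definable stably embedded family. Any automorphism fixing $C$ and the given sets pointwise fixes the hull pointwise.

**Claim.** *If $\mathcal S,\mathcal S'$ are simple, stably embedded, ind-definable families over $C$, then the hull $\mathcal H$ of their union is simple.*

Let $N$ and $N'$ be the pointwise stabilizers of $\mathcal S$ and $\mathcal S'$ in $\operatorname{Aut}(U/C)$. They are normal subgroups, so $[N,N']\subseteq N\cap N'$ acts trivially on $\mathcal H$. By the usual back-and-forth argument for stably embedded sets [CH, Appendix], small tuples with the same type over $\mathcal S$ are $N$-conjugate, and likewise for $\mathcal S'$.

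Let $d\in\mathcal H$, put $c=\mathcal S'(Cd)$, and let $d'\equiv_cd$. Then $d'=n'd$ for some $n'\in N'$. If $n\in N$ fixes $d$, then
$$nd'=nn'd=n'nd=d'.$$
Hence $d'\in\operatorname{dcl}(\mathcal Sd)$, so $\operatorname{tp}(d'/cd)$ is simple. By (i), $\operatorname{tp}(d/c)$ is simple. By (ii), so is $\operatorname{tp}(d/C)$. This proves the claim.

Now let $Y_i\ni h_i(a)$ be the $A$-definable sets given by Theorem A. Their hull over $A$ dominates $p$. Each definable subset of this hull lies in the hull of finitely many $Y_i$. It therefore lies in the hull, over some larger $C$, of finitely many conjugates of the original family. That hull is simple by the claim and induction. ∎

## 6. Proof of Theorem C

Write $f(a)=g(b,a)\in S_b$, where $b$ is a finite tuple from $B$ and $S_b$ is a simple $b$-definable set. Stable sets are simple, so this covers both cases.

Put $\kappa=|T|^{++}$. Suppose there are $b_i\equiv_Ab$ in $U$, for $i<\kappa$, such that $e_i=g(b_i,a)\notin\operatorname{cl}(e_{<i})$ for all $i$. Let $\bar b=(b_i)_{i<\kappa}$. We use a pressing-down argument like those in [SV, §3].

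If $\operatorname{cf}(i)=|T|^+$, local character gives $j<i$ such that $\operatorname{tp}(e_i/\bar be_{<i})$ does not divide over $\bar be_{<j}$. By Fodor's lemma, one $j$ works for all $i$ in some set $I$ of order type $\omega$. Put $C=\bar be_{<j}$.

The structure induced over $C$ on the sets $S_{b_i}$, $i\in I$, is simple. Dividing in that structure implies dividing over $C$ in $T$. So the $e_i$, $i\in I$, are independent and nonalgebraic in it. In a simple theory, such elements begin mutually indiscernible nonconstant sequences $(e_i^k)_{k<\omega}$.

Consider the array of formulas $g(b_i,x)=e_i^k$, for $i\in I$ and $k<\omega$. Each row is $2$-inconsistent. Each path is consistent, since $(e_i^{\eta(i)})_{i\in I}\equiv_C(e_i)_{i\in I}$ for every $\eta:I\to\omega$. This contradicts NTP$_2$.

Hence the orbit $Gf(a)$ lies in the closure of a small subset of itself. By (O) and compactness, it lies in the closure of a finite tuple $e$ from the orbit. Then $\operatorname{cl}(e)$ is $G$-invariant. Proposition 3.2 gives an $A$-definable $h$ with
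$$f(a)\in\operatorname{acl}(Uh(a)),\qquad h(a)\in\operatorname{dcl}(U\cup Gf(a)).$$

Simple definable sets are closed under finite products, finite unions, definable subsets and definable images, and so are stable ones. By Corollary 2.3(b), $h(a)$ lies in a simple (respectively stable) $A$-definable set.

Suppose $f(a)\notin\operatorname{acl}(Bh(a))$. Then there are infinitely many realizations of $p|B$ with the same value of $h$ and distinct values of $f$. Corollary 2.3(a), applied over $B$, gives such realizations of $p$. This contradicts $f(a)\in\operatorname{acl}(Uh(a))$.

For the last assertion, apply this to each coordinate of a dominating tuple and use Lemma 3.1. ∎

## 7. Sharpness

Let $K$ be an algebraically closed nontrivially valued field of residue characteristic $0$, with valuation $v$, valuation ring $\mathcal O$ and value group $\Gamma$. Let $\alpha$ be a transcendental element of the residue field, and put $\beta=\operatorname{res}^{-1}(\alpha)$. In 7.1 and 7.2, $A=\{\alpha\}$.

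If $b\in\beta$, $c\in K^\times$ and $v(c)\ne0$, then $v$ is the Gauss valuation on $\mathbb Q(c)(b)$. Quantifier elimination gives:

$(*)$ The type of such a pair $(b,c)$ over $A$ depends only on the sign of $v(c)$.

### 7.1. Generic stability cannot be weakened to definability

Let $p$ be the generic type of the open ball $\beta$. It is $A$-definable. For $b\in\beta$, it is dominated over $Ab$ by $v(x-b)$. This function takes values in $\Gamma$, which is stably embedded and o-minimal, hence rosy.

By $(*)$, the automorphisms over $A$ act $2$-transitively on $\beta$. So an $A$-definable function $h$ on $\beta$ is constant or injective. If $h(a)\in\operatorname{dcl}(U\Gamma)$, then $h$ is not injective, since every definable map $\Gamma^n\to K$ has finite image. Constant functions do not dominate $p$. So the conclusion of Theorem A fails.

### 7.2. The chain condition cannot be dropped, even under NIP

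**The structure.** For $c\in K$ and $b\in\mathcal O$, let $[c,b]:\mathcal O[t]\to K/\mathcal O$ be the map $R\mapsto cR(b)+\mathcal O$. Let $W_m$ be the set of sums of $m$ such maps, and let $W=\bigcup_mW_m$, an abelian group.

An element of $W_m$ kills all multiples of some monic polynomial of degree $m$ in $\mathcal O[t]$. So it is zero if and only if it kills $1,t,\dots,t^{m-1}$. Thus each $W_m$ is interpretable in $K$, and addition $W_m\times W_m\to W_{2m}$ is definable.

Add a sort $X$ on which $W$ acts freely with infinitely many orbits, with a symbol for $(c,b,x)\mapsto x+[c,b]$. Let $T$ be the resulting complete theory. In every model, $X$ is a free $W$-set. Every $W$-equivariant permutation of $X$ is an automorphism fixing $K$. Every automorphism of $K$ extends to one fixing any given set of orbit representatives.

Any finite tuple is definable over a finite tuple $\bar k$ from $K$ and points $x_1,\dots,x_l$ in distinct orbits. A subset of $K^n$ defined over these parameters is $\operatorname{Aut}(K/\bar k)$-invariant. By saturation it is definable in the valued field.

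**The type.** Let $p(x)$ say that the orbit of $x\in X$ does not meet $U$. The automorphisms above show that $p$ is complete, and it is $\emptyset$-invariant. It is generically stable, since the terms of a Morley sequence lie in distinct orbits.

**$T$ is NIP.** It suffices to check that every formula alternates finitely often on every indiscernible sequence of singletons. For sequences in $K$ this follows from NIP for the valued field. An indiscernible sequence in $X$ either lies in distinct orbits, and is then a Morley sequence of $p$, or lies in some $x_0+W_m$. The latter set is in definable bijection with $W_m$, so NIP for the valued field applies again.

**The family.** For $b\in\beta$, put $H_b=\{[c,b]:c\in K\}$ and $\mathcal S_b=\operatorname{dcl}(K\cup X/H_b)$. Translating orbits by elements of $H_b$ fixes $\mathcal S_b$ pointwise. So a subset of $\mathcal S_b$ defined over $b,\bar k,x_1,\dots,x_l$, with the $x_i$ in distinct orbits, is defined over $b$, $\bar k$ and the cosets $x_i+H_b$. Thus $\mathcal S_b$ is stably embedded. It dominates $p$, because $x+H_b$ determines the orbit of $x$.

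**Failure of descent.** Let $h$ be $A$-definable, with
$$h(a)\in\operatorname{dcl}(U\cup\mathcal S_{b_1}\cup\dots\cup\mathcal S_{b_n}),\qquad b_1,\dots,b_n\in\beta .$$
We show that $h$ is constant on $X$.

Choose $c$ in $U$ with $v(c)<0$ and $c(b_i-b_1)\in\mathcal O$ for all $i$. Then $[c,b_1]=[c,b_i]$ lies in every $H_{b_i}$. Translating the orbit of $a$ by this element fixes $U$ and all the $\mathcal S_{b_i}$. So $h(a+[c,b_1])=h(a)$. By $(*)$ and the automorphisms above,
$$h(x+[c,b])=h(x)\qquad\text{for all }x\in X,\ b\in\beta .$$

Given $m\ge1$, choose $d_0,\dots,d_m\in\beta$ with $v(d_i-d_j)<-v(c)/(2m)$ for $i\ne j$. We claim that $w=\sum_j[c,d_j]$ is not in $W_m$.

Otherwise $w$ kills the multiples of a monic $Q\in\mathcal O[t]$ of degree $m$. Put $\Delta_j=\prod_{i\ne j}(d_j-d_i)$. Evaluating $w$ at $Q\prod_{i\ne j}(t-d_i)$ gives $cQ(d_j)\Delta_j\in\mathcal O$. Hence, for every $j$,
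$$v\big(Q(d_j)/\Delta_j\big)\ge-v(c)-2v(\Delta_j)>0 .$$
This contradicts the Lagrange identity $\sum_jQ(d_j)/\Delta_j=1$.

So for each $m$ there are $x,x'$ with $h(x)=h(x')$ and $x'\notin x+W_m$. By compactness there is such a pair in distinct orbits. All pairs in distinct orbits are conjugate over $K$, so $h$ is constant. Constant functions do not dominate $p$, and the conclusion of Theorem A fails.

### 7.3. A type that is not stably dominated and needs two conjugates

Repeat the construction of 7.2 with the random graph $M$ in place of $K$, and with $A=\emptyset$. Let $W$ be the group of finite subsets of $M$ under symmetric difference. Let $W_m$ consist of the subsets of size at most $m$, and put $H_b=\{\emptyset,\{b\}\}$.

As before, $p$ is generically stable and is dominated by the stably embedded family $\mathcal S_b=\operatorname{dcl}(M\cup X/H_b)$. The theory is simple by local character: over a model, an element of $X$ either realizes the restriction of $p$ or lies in a definable set internal to $M$. So Theorem A applies.

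A $\emptyset$-definable function $h$ on $X$ is constant or injective. Indeed, if $h(x+w)=h(x)$ with $w\ne\emptyset$, then $h$ is invariant under sums of arbitrarily many disjoint conjugates of $w$, and the end of 7.2 applies.

Since $X$ is unstable, $p$ is not stably dominated. Moreover $a\notin\operatorname{dcl}(U\cup\mathcal S_b)$, as translating its orbit by $\{b\}$ shows. So one conjugate does not suffice in Theorem A. Two do, since $a$ is determined by $a+H_b$ and $a+H_{b'}$ when $b\ne b'$.
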